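\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\ba}{\backslash}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\mathsf m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\BMS}{\operatorname{BMS}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

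\title{Local mixing on abelian covers by horospherical averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local mixing theorem of Oh and Pan for the frame
flow on abelian covers of convex cocompact rank one spaces, in its full
generality. Averaging in turn along the contracting, neutral and expanding
directions is a smoothing operation, and this makes twisted correlations almost
submultiplicative in time. The resulting inequality upgrades the ordinary
central limit theorem to local mixing. It replaces the spectral analysis of
transfer operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Consider a $\Z^d$-cover of a closed hyperbolic $3$-manifold. By the central limit
theorem, a random geodesic travels through about $\sqrt t$ sheets in each
direction by time $t$. One therefore expects it to lie in a given compact set
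with probability of order $t^{-d/2}$. To prove this one must work at the scale of
a single sheet, and for the frame flow one must control length and holonomy at
the same time. Oh and Pan \cite{OP} found the exact asymptotics, and called the
property \emph{local mixing}. The purpose of this paper is to derive their
theorem from the central limit theorem by an elementary argument.

\subsection{Local mixing theorem}
Let $G$ be a connected simple linear Lie group of real rank one, and let $D$ be
the volume entropy of its symmetric space $\tilde X$. Let $\{a_t\}<G$ be the
one-parameter subgroup inducing the geodesic flow. Let $\G_0<G$ be a Zariski
dense convex cocompact subgroup with critical exponent $\delta$, and let $\G$ be
a normal subgroup of $\G_0$ with $\G\ba\G_0\simeq\Z^d$, $d\ge0$. The Haar,
Bowen--Margulis--Sullivan and Burger--Roblin measures are recalled in
\S\ref{setup}. The constant $\sigma>0$ is defined in \eqref{sigma}, and
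$(2\pi\sigma)^{d/2}$ means $1$ when $d=0$.

\begin{thm}[Oh--Pan]\label{haar}
For all $\psi_1,\psi_2\in C_c(\G\ba G)$,
\[
\lim_{t\to+\infty}t^{d/2}e^{(D-\delta)t}\int_{\G\ba G}\psi_1(xa_t)\psi_2(x)\,
d\m^{\Haar}(x)
=\frac{\m^{\BR_+}(\psi_1)\,\m^{\BR_-}(\psi_2)}
{(2\pi\sigma)^{d/2}\,\m^{\BMS}(\G_0\ba G)}.
\]
\end{thm}

We obtain it from the corresponding statement for the BMS measure.

\begin{thm}[Oh--Pan]\label{bms}
For all $\psi_1,\psi_2\in C_c(\G\ba G)$,
\[
\lim_{t\to+\infty}t^{d/2}\int_{\G\ba G}\psi_1(xa_t)\psi_2(x)\,d\m^{\BMS}(x)
=\frac{\m^{\BMS}(\psi_1)\,\m^{\BMS}(\psi_2)}
{(2\pi\sigma)^{d/2}\,\m^{\BMS}(\G_0\ba G)}.
\]
\end{thm}

\begin{rmk}
The other forms of local mixing in \cite{OP} are special cases. If $\mu$ is a
probability measure with density $\psi_2\in C_c(\G\ba G)$, then Theorem
\ref{haar} says that its translates, multiplied by $t^{d/2}e^{(D-\delta)t}$,
converge to a multiple of $\m^{\BR_+}$. The multiple is positive exactly when
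$\m^{\BR_-}(\psi_2)>0$. If $\G_0$ is cocompact, then $\delta=D$ and all four
measures are Haar measures.
\end{rmk}

\subsection{Earlier work}
For $d=0$ these theorems are due to Winter \cite{Wi}, following Babillot
\cite{Ba} and Roblin \cite{Ro}. The proof in \cite{OP} codes the flow by a Markov
section. It studies transfer operators twisted by a complex parameter, a
character of $\Z^d$ and a representation of the holonomy group, and extracts the
main term from the singularity of their resolvent as in \cite{LS}. Transfer
operators also underlie the local limit theorems and expansions for suspension
flows in \cite{DN,DNP}, and the higher rank results in \cite{CS,KOP}. Microlocal
methods give full asymptotic expansions in related settings \cite{CLM,BLW}. For
Haar measure on compact quotients, Dong and Qiao \cite{DQ} prove mixing local
limit theorems using exponential mixing, cumulants and a leafwise regularization
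of approximate twisted eigenfunctions. Several of these works give error terms,
which we do not attempt.

\subsection{Discussion of the proof}
Fourier analysis on $\Z^d$ writes a correlation on $\G\ba G$ as an integral over
$\theta\in[-\pi,\pi]^d$ of twisted correlations on $\G_0\ba G$. We substitute
$\theta=v/\sqrt t$. The central limit theorem will give the pointwise limit in
$v$. The real problem is to find an integrable majorant.

Let $\|\cdot\|_*$ be the norm dual to the Lipschitz norm. Our main observation is
that if $F$ is constant along contracting horospheres and $H$ is constant along
expanding horospheres, then
\[
|\la R_\kappa F,H\ra|\ll\|F\|_*\|H\|_*,
\]
where $R_\kappa$ is a mollifier in the neutral directions. We apply this after
cutting a time interval in two. The mollifier can be undone on functions with
bounded frequencies in the neutral directions. For the size $w(t)$ of the twisted
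correlations of such a function, we obtain
\[
w(3t)\ll\omega_\theta(t)\,w(t)+t^{-d}.
\]
Here $\omega_\theta(t)$ is the largest twisted correlation of two functions of
Lipschitz norm one. It now suffices to know that $\omega_\theta(t)\to0$ as
$|\theta|^2t\to\infty$, \emph{with no rate}, to conclude that
$w(t)\ll(|\theta|^2t)^{-d}$. This is the majorant.

Beyond the basic properties of Patterson--Sullivan measures, we quote two
results, both stated in \S\ref{inputs}. One is Winter's theorem on the
transitivity group, a geometric fact about limit sets. The other is the classical
central limit theorem for hyperbolic flows. Its usual proof uses Markov
partitions, but we need only its statement, which carries no information at the
scale of a single sheet or about holonomy. We do not assume that the frame flow
on $\G_0\ba G$ is mixing.

Several of the devices below are borrowed. Proposition \ref{weak} is the weak
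limit argument of Babillot, Coud\`ene and Winter \cite{Ba,Co,Wi}. Proposition
\ref{unif}(2) is a mixing limit theorem in the spirit of Eagleson \cite{Ea}.
Leafwise integrals and weak norms are familiar from anisotropic spaces \cite{GL},
and test functions with compactly supported Fourier transform are standard in
local limit theory \cite{St}. The passage to Haar measure is a compressed form of
Roblin's argument \cite{Ro}; see also \cite{OS,ELO}. What we believe to be new is
the use of Corollary \ref{split} to bootstrap qualitative decay in Proposition
\ref{decay}.

\subsection{Organization}
Section 2 fixes the notation and introduces the averaging operators. Section 3
treats twisted correlations. Theorems \ref{bms} and \ref{haar} are proved in
Section 4.

\section{Horospherical averages on abelian covers}

\subsection{Set-up and notation}\label{setup}
Write $\tilde X=G/K$ and $o=[K]$. Let $A=\{a_t\}$ and let $M$ be its centralizer
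in $K$. We give $AM$ the Haar measure $d\ell=dt\,dm$, where $dm$ has mass one,
and we put $\tau(a_tm)=t$. Let $N^+$ and $N^-$ be the expanding and contracting
horospherical subgroups. Fix a left-invariant Riemannian metric on $G$. There is
$c>0$ such that, for $n$ in any compact subset of $N^\pm$,
\begin{equation}\label{contract}
\dist(e,a_{\pm t}na_{\mp t})\ll e^{-ct}\qquad(t\ge0).
\end{equation}

For $g\in G$, let $g^\pm\in\partial\tilde X$ be the endpoints of the geodesic
$t\mapsto ga_to$. Put $b^\pm(g)=\beta_{g^\pm}(o,go)$, where
$\beta_\xi(x,y)=\lim_{z\to\xi}(\dist(x,z)-\dist(y,z))$ is the Busemann function.
Both $g^\pm$ and $b^\pm(g)$ are invariant under $MN^\mp$ on the right, and
$b^\pm(ga_t)=b^\pm(g)\pm t$. The fibers of $g\mapsto(g^+,g^-)$ are the cosets
$gAM$.

Let $\nu$ be the Patterson--Sullivan measure of $\G_0$ at $o$. It has no atoms,
and its support is the limit set $\Lambda$. Let $\lambda$ be the $K$-invariant
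measure on $\partial\tilde X$. These are conformal of dimensions $D_\nu=\delta$
and $D_\lambda=D$. For $\alpha,\alpha'\in\{\nu,\lambda\}$, the measure
\[
d\m^{\alpha\alpha'}(g)=e^{D_\alpha b^+(g)+D_{\alpha'}b^-(g)}\,
d\alpha(g^+)\,d\alpha'(g^-)\,d\ell
\]
on $G$ is $\G_0$-invariant, so it descends to $\G\ba G$ and $\G_0\ba G$. By
definition,
\[
\m^{\BMS}=\m^{\nu\nu},\qquad\m^{\BR_+}=\m^{\lambda\nu},\qquad
\m^{\BR_-}=\m^{\nu\lambda},\qquad\m^{\Haar}=\m^{\lambda\lambda}.
\]
We abbreviate $\m=\m^{\BMS}$. It is $AM$-invariant, and its support
$\tO=\{g\in G:g^\pm\in\Lambda\}$ is compact modulo $\G_0$. Both theorems are
unaffected by rescaling $\nu$, so we assume that $\m(\G_0\ba G)=1$.

Let $[\gamma]\in\Z^d$ be the image of $\gamma\in\G_0$. The group $\G$ contains
$[\G_0,\G_0]$, so it is Zariski dense. It is normal, so its limit set is
$\Lambda$.

\subsection{The transitivity group and the central limit theorem}\label{inputs}
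A \emph{path} is a finite sequence in $\tO$ in which each point is obtained from
the previous one by right multiplication by an element of $N^+\cup N^-$. For
$g\in\tO$, let $\mathcal T(g)$ be the set of $\ell\in AM$ such that some path
joins $g$ to a point of $\G g\ell$. It is a group, because $AM$ normalizes
$N^\pm$ and preserves $\tO$.

\begin{thm}[{\cite[Theorem 3.14]{Wi}}]\label{trans}
For a Zariski dense discrete subgroup $\G$, the group $\mathcal T(g)$ is dense in
$AM$ for every $g\in\tO$.
\end{thm}

The standing conventions of \cite{Wi} exclude torsion and the groups
$\SL_2(\R)$ and $\operatorname{PSL}_2(\R)$. Torsion is removed by passing to a
subgroup of finite index, which does not change $\tO$. For these two groups,
conjugate so that $g=e$ and $(g^+,g^-)=(\infty,0)$. For distinct
$x,y\in\Lambda-\{0,\infty\}$ and $r=x/(x-y)$, we have the path
\[
e,\quad\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad
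\begin{pmatrix}r&y\\r/x&1\end{pmatrix},\quad
\begin{pmatrix}r&0\\r/x&1/r\end{pmatrix},\quad
\begin{pmatrix}r&0\\0&1/r\end{pmatrix}.
\]
The number $r$ takes uncountably many values, and it is negative when $y/x>1$.
Hence these values generate a dense subgroup of $\R^*$.

\begin{cor}\label{const}
A continuous $\G$-invariant function on $\tO$ which is constant along paths is
constant.
\end{cor}

\begin{proof}
By Theorem \ref{trans} it is $AM$-invariant, hence a function of $(g^+,g^-)$. A
step in $N^\pm$ moves $g^\pm$ to any point of $\Lambda-\{g^\mp\}$, so it depends
on neither variable.
\end{proof}

Using a partition of unity on $\tilde X$, choose a smooth right $K$-invariant map
$\Xi:G\to\R^d$ with $\Xi(\gamma g)=\Xi(g)+[\gamma]$ for $\gamma\in\G_0$. Then
\[
S_t(g):=\Xi(ga_t)-\Xi(g)=\int_0^tV(ga_s)\,ds
\]
for a smooth function $V:\G_0\ba G/M\to\R^d$. For $u\in\R^d$, let $P(u)$ be the
topological pressure of $\la u,V\ra$ for the geodesic flow on $\G_0\ba\tO/M$. If
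$\G_0$ has torsion, we pass to a torsion-free subgroup of finite index here; this
does not change the law of $S_t$. The function $P$ is the one used in \cite{OP},
where it is written in terms of a Markov section. As there, put
\begin{equation}\label{sigma}
\sigma=\det(\nabla^2P(0))^{1/d},\qquad Q(v)=\la\nabla^2P(0)v,v\ra.
\end{equation}

\begin{thm}[Central limit theorem]\label{clt}
The form $Q$ is positive definite. As $t\to+\infty$, the law of $S_t/\sqrt t$
under the probability measure $\m$ on $\G_0\ba G$ converges to the centered
Gaussian law with covariance $\nabla^2P(0)$.
\end{thm}

This is the central limit theorem for a H\"older observable and the measure of
maximal entropy of a hyperbolic flow \cite{Ra,DP,MT}, together with the usual
formula for the variance \cite{La,KS}, \cite[Chapter 4]{PP}. The mean of $V$ is
zero because $V$ changes sign, and $\m$ is preserved, when geodesics are
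reversed. If $Q(v)=0$, then $\la v,V\ra$ is a coboundary. Its periods
$\la v,[\gamma]\ra$ then vanish, so $v=0$.

\subsection{Averaging operators}
For $g\in G$ and $\alpha\in\{\nu,\lambda\}$, define a measure on $N^\pm$ by
\[
d\alpha_g^\pm(n)=e^{D_\alpha b^\pm(gn)}\,d\alpha((gn)^\pm).
\]
It is unchanged if $g$ is replaced by $\gamma g$ with $\gamma\in\G_0$. Viewed as
a measure on the leaf $gN^\pm$, it depends only on that leaf.

Fix $x\in G$. The map $(u,\ell,n)\mapsto y=xu\ell n$ is a diffeomorphism from
$N^+\times AM\times N^-$ onto the conull open set $\{y:y^+\ne x^-\}$. We have
$y^+=(xu)^+$ and $b^+(y)=b^+(xu)+\tau(\ell)$, and $\ell$ is the coordinate on the
fiber over $(y^+,y^-)$. Thus the definition of $\m^{\alpha\alpha'}$ reads
\begin{equation}\label{product}
d\m^{\alpha\alpha'}(y)=e^{D_\alpha\tau(\ell)}\,
d(\alpha')^-_{xu\ell}(n)\,d\ell\,d\alpha_x^+(u).
\end{equation}

A \emph{weight} is a function $0\le\varphi\in C_c^\infty(N^\pm)$ with
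$\varphi(e)>0$. We write $\check\varphi(n)=\varphi(n^{-1})$. Given a weight, set
\[
B^\pm_{\alpha,\varphi}F(g)=\int_{N^\pm}\varphi(n)F(gn)\,d\alpha_g^\pm(n),\qquad
Z^\pm=B^\pm_{\nu,\varphi}1,\qquad
\cA^\pm F=\frac{B^\pm_{\nu,\varphi}F}{Z^\pm}.
\]
These operators commute with left translation by $\G_0$. The integral can be
written over $\xi=(gn)^\pm$ with respect to $\alpha$, and $n$ depends smoothly on
$(g,\xi)$. Hence $B^\pm_{\alpha,\varphi}$ preserves continuity, and $Z^\pm$ is
smooth on $G$. If $g\in\tO$, then $\supp\nu_g^\pm=\{n:gn\in\tO\}$. In particular
$Z^\pm>0$ on $\tO$, and $\cA^\pm$ acts on functions on $\tO$.

In \eqref{product}, the measure transverse to the $N^-$-leaves does not depend on
$\alpha'$. Fubini's theorem on each leaf therefore gives the first of the
following identities, and the second is symmetric:
\begin{equation}\label{dual}
\begin{split}
\int(B^-_{\nu,\varphi}F)\,H\,d\m^{\alpha\alpha'}
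&=\int F\,(B^-_{\alpha',\check\varphi}H)\,d\m^{\alpha\nu},\\
\int(B^+_{\nu,\varphi}F)\,H\,d\m^{\alpha'\alpha}
&=\int F\,(B^+_{\alpha',\check\varphi}H)\,d\m^{\nu\alpha}.
\end{split}
\end{equation}
They hold on $G$ for compactly supported $H$, and pass to $\G\ba G$ and
$\G_0\ba G$ by unfolding.

\section{Analytic properties of twisted correlations}

For $\theta\in[-\pi,\pi]^d$, put $\chi_\theta(\gamma)=e^{i\la\theta,[\gamma]\ra}$.
Let $\cH_\theta$ be the Hilbert space of functions on $\tO$ with
$F(\gamma g)=\chi_\theta(\gamma)F(g)$ for $\gamma\in\G_0$, with inner product
$\la F,H\ra=\int_{\G_0\ba G}F\bar H\,d\m$ and norm $\|\cdot\|$. It contains
nonzero constants only if $\theta=0$. Let $\cL_\theta$ be the dense subspace of
Lipschitz functions, with norm $\|f\|_{\Lip}=\sup|f|+\Lip(f)$, and let
$\cB_\theta$ be its unit ball. We set
\[
U_tF(g)=F(ga_t),\qquad
R_\kappa F(g)=\int_{AM}\kappa(\ell)F(g\ell)\,d\ell
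\quad(\kappa\in C_c^\infty(AM)),
\]
\[
\|F\|_*=\sup_{h\in\cB_\theta}|\la F,h\ra|\le\|F\|,\qquad
\omega_\theta(t)=\sup_{f,h\in\cB_\theta}|\la U_tf,h\ra|.
\]
The operators $U_t$ are unitary and commute with $R_\kappa$. \emph{All implied
constants in this section are independent of $\theta$.}

The operators $\cA^\pm$ are bounded on $\cH_\theta$, by \eqref{dual} and the
inequality $|\cA^\pm F|^2\le\cA^\pm|F|^2$. Also by \eqref{dual},
$(\cA^+)^*F=B^+_{\nu,\check\varphi}(F/Z^+)$. By \eqref{contract},
\begin{equation}\label{almost}
\|\cA^-U_tf-U_tf\|+\|\cA^+U_{-t}f-U_{-t}f\|\ll e^{-ct}\|f\|_{\Lip}
\qquad(t\ge0).
\end{equation}

\subsection{The smoothing lemma}

\begin{lem}\label{smooth}
Fix weights $\varphi^\pm$ on $N^\pm$ and $\kappa\in C_c^\infty(AM)$. Let
$\mathcal K$ be either $\cA^+R_\kappa\cA^-$ or $(\cA^+)^*R_\kappa\cA^-$. Then
$\mathcal K$ maps $\cH_\theta$ into $\cL_\theta$, and
$\|\mathcal KF\|_{\Lip}\ll\|F\|_*$.
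\end{lem}

\begin{proof}
Choose smooth $\G_0$-invariant functions $\zeta^\pm$ on $G$, compactly supported
modulo $\G_0$ and equal to $1/Z^\pm$ on $\tO$. Writing out the three integrals
and using \eqref{product}, we find that
$\mathcal KF(x)=\int_Gk(x,y)F(y)\,d\m(y)$. For the first operator,
\[
k(x,xu\ell n)=\zeta^+(x)\varphi^+(u)\cdot\kappa(\ell)e^{-\delta\tau(\ell)}\cdot
\zeta^-(xu\ell)\varphi^-(n),
\]
and $k(x,y)=0$ if $x^{-1}y\notin N^+AMN^-$. For the second, the factor
$\zeta^+(x)\varphi^+(u)$ is replaced by $\zeta^+(xu)\varphi^+(u^{-1})$.

In both cases $k$ is smooth on $G\times G$, invariant under the diagonal action
of $\G_0$, and compactly supported modulo this action. So its derivatives of
each order are bounded. We have $\mathcal KF(x)=\la F,k_x\ra$, where
\[
k_x(y)=\sum_{\gamma\in\G_0}\overline{\chi_\theta(\gamma)\,k(x,\gamma y)}.
\]
This sum has a bounded number of nonzero terms. Hence $k_x\in\cL_\theta$, with
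$\|k_x\|_{\Lip}\ll1$ and $\|k_x-k_{x'}\|_{\Lip}\ll\dist(x,x')$. The lemma follows
from the definition of $\|F\|_*$.
\end{proof}

\begin{cor}\label{split}
Fix weights and $\kappa$. For $F\in\cH_\theta$, $h\in\cB_\theta$ and $t\ge0$,
\[
|\la R_\kappa U_tF,h\ra|\ll\|F\|_*\|U_{-t}h\|_*+\|\cA^-F-F\|+e^{-ct}\|F\|.
\]
\end{cor}

\begin{proof}
The left side is $|\la R_\kappa F,H\ra|$ with $H=U_{-t}h$. By \eqref{almost},
replacing $F$ by $\cA^-F$ and $H$ by $\cA^+H$ costs the last two terms. By Lemma
\ref{smooth},
\[
|\la R_\kappa\cA^-F,\cA^+H\ra|=|\la(\cA^+)^*R_\kappa\cA^-F,H\ra|
\ll\|F\|_*\|H\|_*.\qedhere
\]
\end{proof}

Let $\kappa\ge0$ have integral one and support in the $\e$-ball about $e$. Then
$\|R_\kappa f-f\|\le\e$ for $f\in\cB_\theta$. Applying the corollary to
$F=U_sf$, we obtain a constant $C_\e$ such that
\begin{equation}\label{persist}
|\la U_{s+t}f,h\ra|\le\e+C_\e\bigl(\|U_sf\|_*\|U_{-t}h\|_*+e^{-c\min(s,t)}\bigr)
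\end{equation}
for all $\theta$, all $f,h\in\cB_\theta$ and all $s,t\ge0$. In words,
correlations that are small at one large time remain small later.

\subsection{Qualitative decay}

\begin{prop}\label{weak}
If $F\in\cH_\theta$ is orthogonal to the constants in $\cH_\theta$, then
$\|U_tF\|_*\to0$ as $t\to\pm\infty$.
\end{prop}

\begin{proof}
Let $I_\pm$ be the closed span of the weak limit points of $U_tH$ as
$t\to\pm\infty$, where $H$ ranges over $\cH_\theta$. These spaces are
$AM$-invariant. If $H\perp I_-$, then $\la U_tH,H'\ra=\la H,U_{-t}H'\ra\to0$ as
$t\to+\infty$ for every $H'$. If $H\in I_-$, then every limit point of $U_tH$
lies in $I_-$. Hence $I_+\subset I_-$, and by symmetry $I_+=I_-=:I$.

By \eqref{almost} and the density of $\cL_\theta$, both $\cA^+$ and $\cA^-$ are
the identity on $I$, for every choice of weights. Let $H\in I$. Then
$\phi=R_\kappa H\in I$ equals $\cA^+R_\kappa\cA^-H$, so it is continuous by Lemma
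\ref{smooth}. The identities $\cA^\pm\phi=\phi$ therefore hold at every point:
\[
\int\varphi(n)\bigl(\phi(gn)-\phi(g)\bigr)\,d\nu_g^\pm(n)=0
\qquad\text{for all $g\in\tO$ and all weights $\varphi$.}
\]
Weights span $C_c^\infty(N^\pm)$, so $\phi$ is constant along paths. It is also
$\G$-invariant, hence constant by Corollary \ref{const}. Letting $\kappa$ run
through an approximate identity, we see that $H$ is constant.

Thus every weak limit point of $U_tF$ is both constant and orthogonal to the
constants, so $U_tF\to0$ weakly. Since $\cB_\theta$ is compact in $\cH_\theta$,
the proposition follows.
\end{proof}

We now let $\theta$ vary. Suppose that $\theta_n\to\theta$ and
$f_n\in\cB_{\theta_n}$. By the Arzel\`a--Ascoli theorem, a subsequence of $f_n$
converges locally uniformly to an element of $\cB_\theta$. We use this repeatedly
in the next proof.

\begin{prop}\label{unif}
Let $\theta_n\to\theta$ and $t_n\to+\infty$. Let $f_n,h_n\in\cL_{\theta_n}$ have
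bounded Lipschitz norms and converge locally uniformly to $f,h$.
\begin{enumerate}
\item If $f$ or $h$ is orthogonal to the constants in $\cH_\theta$, in particular
if $\theta\ne0$, then $\la U_{t_n}f_n,h_n\ra\to0$.
\item If $\sqrt{t_n}\,\theta_n\to v\in\R^d$, then
$\la U_{t_n}f_n,h_n\ra\to e^{-Q(v)/2}\,\m(f)\,\overline{\m(h)}$.
\end{enumerate}
Moreover,
\begin{equation}\label{small}
\omega_\theta(t)\to0\qquad\text{as }|\theta|^2t\to+\infty.
\end{equation}
\end{prop}

\begin{proof}
(1) We may assume that $f_n,h_n\in\cB_{\theta_n}$. Suppose that $f$ is orthogonal
to the constants; the other case is symmetric. For fixed $s$, the
Arzel\`a--Ascoli theorem gives $\limsup_n\|U_sf_n\|_*\le\|U_sf\|_*$. So
\eqref{persist}, with $t=t_n-s$, gives
\[
\limsup_n|\la U_{t_n}f_n,h_n\ra|\le\e+C_\e\bigl(\|U_sf\|_*+e^{-cs}\bigr).
\]
Let $s\to\infty$, using Proposition \ref{weak}, and then let $\e\to0$.

(2) Here $\theta=0$. The functions $e_n=e^{i\la\theta_n,\Xi\ra}\in\cL_{\theta_n}$
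have bounded Lipschitz norms and converge locally uniformly to $1$. By (1), we
may replace $f_n$ by $\m(f)e_n$ and $h_n$ by $\m(h)e_n$. By Theorem \ref{clt},
\[
\la U_{t_n}e_n,e_n\ra=\int_{\G_0\ba G}e^{i\la\theta_n,S_{t_n}\ra}\,d\m
\longrightarrow e^{-Q(v)/2}.
\]

To prove \eqref{small}, suppose that $|\theta_n|^2t_n\to+\infty$. Passing to a
subsequence, assume that $\theta_n\to\theta$ and $\theta_n/|\theta_n|\to v$. If
$\theta\ne0$, then $\omega_{\theta_n}(t_n)\to0$ by (1). If $\theta=0$, fix $R>0$
and put $s_n=R/|\theta_n|^2$. Then $s_n\to\infty$, and (2) gives
$\limsup_n\omega_{\theta_n}(s_n)\le e^{-RQ(v)/2}$. Since $t_n\ge2s_n$ for large
$n$, \eqref{persist} gives
\[
\limsup_n\omega_{\theta_n}(t_n)\le\e+C_\e e^{-RQ(v)/2}.
\]
As $Q(v)>0$, we conclude by letting $R\to\infty$ and then $\e\to0$.
\end{proof}

\subsection{Polynomial decay}
For $\psi\in C_c^\infty(\G\ba G)$, set
\[
\psi^\theta(g)=\sum_{\gamma\in\G\ba\G_0}\overline{\chi_\theta(\gamma)}\,
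\psi(\gamma g).
\]
Then $\psi^\theta\in\cL_\theta$, $\|\psi^\theta\|_{\Lip}\ll1$, and $\psi^\theta$
depends continuously on $\theta$. Also $\m(\psi^0)=\m(\psi)$, the two integrals
being over $\G_0\ba G$ and $\G\ba G$ respectively. We call $\psi$
\emph{$M$-finite} if its right $M$-translates span a finite-dimensional space.

\begin{prop}\label{decay}
Assume $d\ge1$. Let $\psi\in C_c^\infty(\G\ba G)$ be $M$-finite, and let $\rho$
be a Schwartz function on $\R$ with $\hat\rho$ compactly supported. Then
$f=\int\rho(u)U_u\psi^\theta\,du$ satisfies
\[
\|U_tf\|_*\ll\min\bigl(1,(|\theta|^2t)^{-d}\bigr)\qquad(t>0).
\]
\end{prop}

\begin{proof}
We have $\|f\|\ll1$, so we may assume $\theta\ne0$. By \eqref{almost}, for $s>0$,
\begin{equation}\label{tail}
\|\cA^-U_sf-U_sf\|\ll\int|\rho(u)|\min(1,e^{-c(s+u)})\,du\ll s^{-d}.
\end{equation}

\noindent{\bf Step 1: undoing the mollifier.}
Since $\psi$ is $M$-finite, there is $\kappa_M\in C^\infty(M)$, a finite linear
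combination of characters, with $\int\kappa_M(m)\psi(\cdot\,m)\,dm=\psi$. Choose
$\kappa_A\in C_c^\infty(\R)$ whose Fourier transform has no zero on
$\supp\hat\rho$. Then choose a Schwartz function $\eta$ with
$\hat\eta\,\hat\kappa_A=1$ on $\supp\hat\rho$, so that $\eta*\kappa_A*\rho=\rho$.
With $\kappa(a_um)=\kappa_A(u)\kappa_M(m)$, we obtain
\begin{equation}\label{reproduce}
f=\int\eta(u)\,R_\kappa U_uf\,du.
\end{equation}
Neither $\kappa$ nor $\eta$ depends on $\theta$.

\noindent{\bf Step 2: the recursion.}
Put $w(t)=\sup_{s\ge t}\|U_sf\|_*\ll1$. Let $s\ge3t>0$ and $h\in\cB_\theta$. By
\eqref{reproduce},
\[
\la U_sf,h\ra=\int_{|u|\le t}\eta(u)\,\la R_\kappa U_t(U_{s+u-t}f),h\ra\,du
+O(t^{-d}).
\]
In this integral $s+u-t\ge t$, and $\|U_{-t}h\|_*\le\omega_\theta(t)$. So
Corollary \ref{split} and \eqref{tail} give a constant $C$ such that
\[
w(3t)\le C\,\omega_\theta(t)\,w(t)+Ct^{-d}\qquad(t>0).
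\]

\noindent{\bf Step 3: iteration.}
By \eqref{small}, there is $R$ such that $C\omega_\theta(t)\le\frac12\,3^{-d}$
whenever $|\theta|^2t\ge R$. Put $W(t)=(|\theta|^2t)^dw(t)$. Then $W(t)\ll1$ for
$|\theta|^2t\le3R$, and
\[
W(3t)\le\tfrac12W(t)+3^dC|\theta|^{2d}\qquad\text{for }|\theta|^2t\ge R.
\]
Hence $W$ is bounded uniformly in $t$ and $\theta$.
\end{proof}

\section{Local mixing and matrix coefficients}

Put $c_0=(2\pi\sigma)^{-d/2}$.

\subsection{The BMS measure}

\begin{proof}[Proof of Theorem \ref{bms}]
For $d=0$ the theorem is contained in Proposition \ref{weak}, so let $d\ge1$.
Write
\[
J(t)=\int_{\G\ba G}\psi_1(xa_t)\overline{\psi_2(x)}\,d\m(x).
\]
Fix a Schwartz function $\rho\ge0$ with $\rho(0)>0$, $\int\rho=1$ and $\hat\rho$
compactly supported.

\noindent{\bf Step 1: averaged correlations.}
Suppose that $\psi_1,\psi_2$ are smooth and $\psi_1$ is $M$-finite. We claim that
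\begin{equation}\label{averaged}
\lim_{t\to+\infty}t^{d/2}\int\rho(u)J(t+u)\,du
=c_0\,\m(\psi_1)\overline{\m(\psi_2)}.
\end{equation}
Parseval's identity on $\Z^d$ gives
$J(t)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\la U_t\psi_1^\theta,\psi_2^\theta\ra\,d\theta$.
So the expression under the limit equals
\[
\frac1{(2\pi)^d}\int_{\sqrt t\,[-\pi,\pi]^d}\left(\int\rho(u)\,
\bigl\la U_{t+u}\psi_1^{v/\sqrt t},\psi_2^{v/\sqrt t}\bigr\ra\,du\right)dv.
\]
For fixed $v$, the inner integral tends to
$e^{-Q(v)/2}\m(\psi_1)\overline{\m(\psi_2)}$, by Proposition \ref{unif}(2) and
dominated convergence in $u$. By Proposition \ref{decay}, it is
$O(\min(1,|v|^{-2d}))$ uniformly in $t$, and this bound is integrable on $\R^d$.
The claim follows, because $(2\pi)^{-d}\int e^{-Q(v)/2}\,dv=c_0$.

\noindent{\bf Step 2: an upper bound.}
Let $E\subset\G\ba G$ be compact. Choose an $M$-invariant function
$0\le\psi\in C_c^\infty(\G\ba G)$ with $\psi\ge1$ on
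$\{xa_u:x\in E,\ |u|\le1\}$, and let $J_\psi\ge0$ be the correlation of $\psi$
with itself. If $\psi_1,\psi_2$ are continuous and supported in $E$, then
$|J(t)|\le\|\psi_1\|_\infty\|\psi_2\|_\infty J_\psi(t+u)$ for $|u|\le1$.
Integrating against $\rho$ and applying \eqref{averaged} to $J_\psi$, we get
\begin{equation}\label{upper}
|J(t)|\ll_E\|\psi_1\|_\infty\|\psi_2\|_\infty\,t^{-d/2}\qquad(t>0).
\end{equation}

\noindent{\bf Step 3: removing the average.}
By \eqref{upper} and the Peter--Weyl theorem, it suffices to treat
$\psi_1,\psi_2$ as in Step 1. The derivative $J'$ is then also a correlation of
two functions in $C_c(\G\ba G)$. So it is bounded on $\R$ and is $O(t^{-d/2})$
for $t>0$. Treating $|u|\le t/2$ and $|u|>t/2$ separately, we find
\[
t^{d/2}|J(t+u)-J(t)|\ll|u|(1+|u|)^{d/2}.
\]
Put $\rho_\e(u)=\e^{-1}\rho(u/\e)$ for $0<\e<1$. It follows that
\[
t^{d/2}J(t)=t^{d/2}\int\rho_\e(u)J(t+u)\,du+O(\e)
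\]
uniformly in $t>0$. Apply \eqref{averaged} with $\rho_\e$ in place of $\rho$, and
let $\e\to0$.
\end{proof}

\subsection{The Haar measure}
We change $\nu$ into $\lambda$ at one endpoint at a time. All integrals below are
over $\G\ba G$.

\begin{proof}[Proof of Theorem \ref{haar}]
We may assume that $\psi_1,\psi_2\ge0$. The measures $\nu_g^\pm$ are nonzero for
every $g\in G$, since $\nu$ has no atoms. By compactness, there are weights
$\varphi^\pm$ for which $Z^+>0$ on $\supp\psi_1$ and $Z^->0$ on $\supp\psi_2$.
Define nonnegative functions in $C_c(\G\ba G)$ by
\[
\tilde\psi_1=B^+_{\lambda,\check\varphi^+}(\psi_1/Z^+),\qquad
\tilde\psi_2=B^-_{\lambda,\check\varphi^-}(\psi_2/Z^-).
\]
By \eqref{dual}, for continuous $F$ and $\alpha\in\{\nu,\lambda\}$,
\begin{equation}\label{swap}
\begin{split}
\int(\cA^+F)\,\psi_1\,d\m^{\lambda\alpha}&=\int F\,\tilde\psi_1\,d\m^{\nu\alpha},\\
\int(\cA^-F)\,\psi_2\,d\m^{\alpha\lambda}&=\int F\,\tilde\psi_2\,d\m^{\alpha\nu}.
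\end{split}
\end{equation}
Taking $F=1$ and $\alpha=\nu$ gives $\m(\tilde\psi_1)=\m^{\BR_+}(\psi_1)$ and
$\m(\tilde\psi_2)=\m^{\BR_-}(\psi_2)$.

Given $\phi\in C_c(\G\ba G)$, choose $0\le\phi'\in C_c(\G\ba G)$ equal to $1$
near $\supp\phi$. Let $\e>0$. By \eqref{contract} and uniform continuity, for all
large $t$ we have $|\phi(xna_{\pm t})-\phi(xa_{\pm t})|\le\e\,\phi'(xna_{\pm t})$
for all $x$ and all $n\in\supp\varphi^\mp$. Hence, wherever $Z^\mp>0$,
\begin{equation}\label{compare}
|\cA^\mp U_{\pm t}\phi-U_{\pm t}\phi|\le\e\,\cA^\mp U_{\pm t}\phi'.
\end{equation}

\noindent{\bf Step 1: the backward endpoint.}
By \eqref{compare} and the second identity in \eqref{swap},
\[
\Bigl|\int(U_t\phi)\,\psi_2\,d\m^{\nu\lambda}
-\int(U_t\phi)\,\tilde\psi_2\,d\m\Bigr|
\le\e\int(U_t\phi')\,\tilde\psi_2\,d\m
\]
for large $t$. Apply Theorem \ref{bms} to the last two integrals and let
$\e\to0$. We find that
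$t^{d/2}\int(U_t\phi)\psi_2\,d\m^{\nu\lambda}\to c_0\,\m(\phi)\,\m^{\BR_-}(\psi_2)$.
Now substitute $x\mapsto xa_{-t}$. Since $b^\pm(xa_{-t})=b^\pm(x)\mp t$, this
multiplies $\m^{\nu\lambda}$ by $e^{(D-\delta)t}$. Thus, for every
$\phi,\psi\in C_c(\G\ba G)$ with $\psi\ge0$,
\begin{equation}\label{half}
t^{d/2}e^{(D-\delta)t}\int(U_{-t}\psi)\,\phi\,d\m^{\nu\lambda}
\longrightarrow c_0\,\m(\phi)\,\m^{\BR_-}(\psi).
\end{equation}

\noindent{\bf Step 2: the forward endpoint.}
By \eqref{compare} with $\phi=\psi_2$, and the first identity in \eqref{swap},
\[
\Bigl|\int(U_{-t}\psi_2)\,\psi_1\,d\m^{\lambda\lambda}
-\int(U_{-t}\psi_2)\,\tilde\psi_1\,d\m^{\nu\lambda}\Bigr|
\le\e\int(U_{-t}\psi_2')\,\tilde\psi_1\,d\m^{\nu\lambda}
\]
for large $t$. Apply \eqref{half} to the last two integrals and let $\e\to0$.
Since $\m^{\lambda\lambda}=\m^{\Haar}$ is $A$-invariant, we obtain
\[
t^{d/2}e^{(D-\delta)t}\int(U_t\psi_1)\,\psi_2\,d\m^{\Haar}
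\longrightarrow c_0\,\m^{\BR_+}(\psi_1)\,\m^{\BR_-}(\psi_2).\qedhere
\]
\end{proof}

\end{document}
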